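\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hC}{\widehat C}

\title[On the bicanonical map]{On the bicanonical map of varieties of maximal Albanese dimension and Euler characteristic at least two}
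\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth projective variety of maximal Albanese dimension with $\chi(\omega_X)\ge2$ has birational bicanonical map unless its Albanese variety is a product.
\end{abstract}
\maketitle

\section{Introduction}

For a variety $X$ of general type and maximal Albanese dimension, the birationality of $|mK_X|$ is governed by bounds that do not involve $\dim X$. Chen and Hacon \cite{CH} obtained $m\ge6$, and $m\ge3$ when $\chi(\omega_X)>0$. The general bound was lowered to $5$ by Jiang \cite{Ji}, to $4$ by Tirabassi \cite{Ti}, and to $3$ by Jiang, Lahoz and Tirabassi \cite{JLT}. What remains is $m=2$, where the answer for curves is that $|2K_X|$ is birational exactly when $\chi(\omega_X)\ge2$.

An irregular surface of general type with $\chi\ge2$ has birational bicanonical map unless it has a pencil of curves of genus $2$ (see \cite{CML}). In arbitrary dimension, the known criteria require the cohomological support loci $V^i(\omega_X)$ to be small. Recall that $X$ is \emph{primitive} if these loci are finite for $i>0$. Barja, Lahoz, Naranjo and Pareschi \cite{BLNP} proved that a primitive variety with $q(X)>\dim X$ and non-birational bicanonical map is birational to a theta divisor, and conjectured that $\chi(\omega_X)=1$ also when $q(X)=\dim X$. Zhang \cite{Z2} proved this when $\Alb X$ is simple. Lahoz \cite{La} showed that $|2K_X|$ is birational if $\operatorname{codim}V^i(\omega_X)\ge i+2$ for all $i>0$. Our main result makes no assumption on these loci.

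\begin{thmA}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension with $\chi(\omega_X)\ge2$. If $\Alb X$ is not isomorphic to a product of two nonzero abelian varieties, then $|2K_X+P|$ is birational for every $P\in\Pic^0(X)$.
\end{thmA}

The variety $\Alb X$ may be isogenous to a product, and $X$ may have any number of irregular fibrations. Neither hypothesis can be dropped. For the first, consider a theta divisor in a simple abelian variety; for the second, see Example \ref{ex:double}. The statement is an analogue of Ohbuchi's theorem \cite{Oh} that twice an ample line bundle on an abelian variety is very ample unless a principally polarized factor splits off. It proves the above conjecture whenever $\Alb X$ is not a product, and shows that primitivity plays no role in it.

When $\chi(\omega_X)\ge2$ and $|2K_X|$ is not birational, the proof singles out a splitting $\Alb X=B\times C$. Its fibres lead to the analogue of a genus $2$ pencil.

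\begin{thmB}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension with $\chi(\omega_X)>0$, whose bicanonical map $\varphi$ is not birational. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $X$ is primitive;
\item[(ii)] $\varphi\circ\sigma=\varphi$ for a birational automorphism $\sigma\ne\mathrm{id}$ (for instance, $\deg\varphi=2$);
\item[(iii)] $|2K_X|$ is base point free.
\end{enumerate}
Then $X$ is birational to a fibre space, possibly over a point, whose general fibre $F$ has $\dim F>0$ and $\chi(\omega_F)=1$. In cases \textup{(ii)} and \textup{(iii)} the bicanonical map of $F$ is not birational.
\end{thmB}

As in \cite{CH,Ti}, we start from reducible pluricanonical divisors. If $|2K_X|$ is not birational, they force the systems $|K_X+\alpha|$ to have a fixed part that moves with $\alpha\in\Pic^0(X)$. By an idea of \cite{BLNP}, developed in \cite{La,Z1,Z2}, this fixed part splits $\Pic^0(X)$. The new step is to apply the same reasoning to $K_X+G$, where $G$ moves in a pencil taken from the remaining part of $|K_X+\alpha|$. Letting $\alpha$ tend to $0$, one finds that a holomorphic form on $G$ is a residue, although Serre duality says that it is not (Lemma \ref{lem:pencil}).

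These results do not settle the bicanonical problem completely. We do not treat the case $\chi(\omega_X)=0$, we do not classify the exceptions with $\chi(\omega_X)=1$, and we do not know whether Theorem B holds without any of (i)--(iii).

Varieties are complex and projective, and line bundles are written additively. A linear system \emph{does not separate} $x$ and $y$ if the evaluation of its sections at these two points has rank at most one.

\section{Setup and definitions}

For an abelian variety $A$ we put $\hA=\Pic^0(A)$. Given a morphism $b\colon Y\to A$, we write $\cP$ for the pullback to $Y\times\hA$ of the Poincar\'e bundle and $q$ for the projection to $\hA$. The restriction $\cP_y$ to $\{y\}\times\hA$ is the point $b(y)$ of $\Pic^0(\hA)=A$. For a coherent sheaf $\cF$ on $Y$ we set
\[V^i(\cF)=\{\alpha\in\hA\mid H^i(\cF\otimes\alpha)\ne0\}.\]
A sheaf $\cF$ on $A$ is \emph{$M$-regular} if $\operatorname{codim}V^i(\cF)>i$ for all $i>0$. We use the following results, in which $Y$ is smooth.

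\begin{enumerate}
\item[(F1)] \cite{GL1} If $b$ is generically finite onto its image, then $H^i(K_Y+\alpha)=0$ for $i>0$ and general $\alpha\in\hA$. Hence $h^0(K_Y+\alpha)=\chi(\omega_Y)$ for general $\alpha$. If this number is positive, $Y$ is of general type \cite{CH}.

\item[(F2)] Let $\cF$ be $M$-regular. It is generated by the spaces $H^0(\cF\otimes\alpha)\otimes\alpha^{-1}$, with $\alpha$ in any given dense open subset of $\hA$ \cite[Proposition 2.13]{PP1}. There is a \emph{torsion-free} sheaf $\cQ$ on $\hA$ with fibres $H^0(\cF\otimes\alpha)^*$ such that $R^iq_*(\cF\otimes\cP)=\mathcal Ext^i(\cQ,\cO)$; see \cite[Corollary 3.2]{PP2} and \cite[\S2]{BLNP}. If $\cF=b_*\omega_Y$ with $b$ generically finite onto its image, then $\cQ=R^{\dim Y}q_*\cP^{-1}$.

\item[(F3)] \cite[Theorem 1.1]{CJ}, \cite[Theorem C]{LPS} For $m\ge1$, the sheaf $b_*\omega_Y^{\otimes m}$ is a finite direct sum of sheaves $p^*\cF\otimes\eta$, where $p$ is a quotient of $A$ with connected fibres, $\cF$ is $M$-regular and $\eta\in\hA$ is torsion. In particular it is a quotient of a finite sum of line bundles in $\hA$.

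\item[(F4)] \cite[Theorem 3.2]{GL2} Let $e=\dim Y$. In exponential coordinates $v\in H^1(\cO_A)$ near $0\in\hA$, the sheaf $R^eq_*\cP^{-1}$ is the cokernel of the map of trivial bundles given at $v$ by the cup product $v\colon H^{e-1}(\cO_Y)\to H^e(\cO_Y)$.

\item[(F5)] \cite[Proposition 2.12]{HP} If $Y$ is of general type, then $h^0(2K_Y+\alpha)$ does not depend on $\alpha\in\Pic^0(Y)$.
\end{enumerate}

Now let $a\colon Y\to A$ be the Albanese map, and let $N$ be a line bundle with $H^0(N+\alpha)\ne0$ for all $\alpha\in\hA$. Take the closure in $Y\times\hA$ of the fixed parts of the general systems $|N+\alpha|$, and discard the components of the form $E\times\hA$. We call the resulting effective divisor $\cD$ the \emph{moving fixed part} of $N$, and denote its fibres by $\cD_\alpha\subset Y$ and $\cD_y\subset\hA$. Write $\cD=\cD^1+\dots+\cD^s$, where $s\ge0$ and the $\cD^j$ are positive multiples of distinct prime divisors. By the seesaw principle,
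\[\cO(\cD^j)=(D^j\boxtimes L^j)\otimes(\mathrm{id}\times\pi_j)^*\cP\]
for line bundles $D^j$ on $Y$, $L^j$ on $\hA$ and an endomorphism $\pi_j$ of $\hA$. Put
\[\pi_0=1-\sum_{j\ge1}\pi_j,\qquad M=N-\sum_{j\ge1}D^j.\]
Then, for general $\alpha$,
\begin{equation}\label{eq:dec}
|N+\alpha|=\cD_\alpha+|M+\pi_0(\alpha)|.
\end{equation}

\section{Proof of Theorem A}

Theorem A is a consequence of the following more precise statement.

\begin{thm}\label{thm:main}
Let $X$ be smooth, of maximal Albanese dimension, with $\chi(\omega_X)>0$. Let $P\in\Pic^0(X)$ and suppose that the map $\varphi$ defined by $|2K_X+P|$ is not birational. Then $\varphi$ is generically finite, and there is a decomposition $\Alb X=B\times C$ with $B\ne0$ such that:
\begin{enumerate}
\item[(a)] the map $c\colon X\to C$ is constant on the general fibres of $\varphi$;
\item[(b)] the moving fixed part of $K_X$ contains the pullback of an effective divisor on $X\times\hB$ of class $(D\boxtimes L)\otimes\cP$, for some line bundles $D$ and $L$;
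\item[(c)] if $C=0$, then $\chi(\omega_X)=1$.
\end{enumerate}
\end{thm}

We need two lemmas. The first refines \cite[Lemma 5.1]{BLNP}; compare also \cite{La,Z1}. We keep the notation of the end of \S2.

\begin{lem}\label{lem:fixed}
\textup{(1)} The $\pi_j$ are the projections of a decomposition $\hA=\hA_0\times\dots\times\hA_s$, and $\cD^j$ is pulled back from $Y\times\hA_j$ for $j\ge1$.

\textup{(2)} Write $a=(a_0,\dots,a_s)$ accordingly. There is a dense open set $Y^\circ\subset Y$ with the following property. If $x,y\in Y^\circ$ are not separated by $|N+\alpha|$ for general $\alpha$, then the ratio $\rho=\ev_y/\ev_x$ of the two evaluations is a rational section of $\cP_y\otimes\cP_x^{-1}$ with divisor $\cD_y-\cD_x$. In particular $a_0(x)=a_0(y)$.
\end{lem}

\begin{proof}
(1) Let $(\alpha_0,\dots,\alpha_s)\in\hA^{s+1}$ be general. Then $\delta=\sum_{j\ge0}\pi_j(\alpha_j)$ is general in $\hA$, and
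\[\sum_{j\ge1}\cD^j_{\alpha_j}+|M+\pi_0(\alpha_0)|\subseteq|N+\delta|.\]
By \eqref{eq:dec} the two systems have the same dimension, so they are equal. Comparing fixed parts gives $\sum\cD^j_{\alpha_j}=\sum\cD^j_\delta$. For $j\ne k$ the divisors $\cD^j_{\alpha_j}$ and $\cD^k_\delta$ have no common component: this is an open condition, and it holds at a general point of the diagonal, where all the $\alpha_j$ equal $\delta$. Hence $\cD^j_{\alpha_j}=\cD^j_\delta$ for every $j\ge1$. Taking classes, $\pi_j(\alpha_j)=\pi_j(\delta)$. So $\pi_j^2=\pi_j$ and $\pi_j\pi_k=0$ for $k\ne j$, which gives the decomposition. The same equality shows that $\cD^j_\delta$ depends only on $\pi_j(\delta)$.

(2) Let $\cH=q_*(N\otimes\cP)$. The evaluation $q^*\cH\to N\otimes\cP$ does not vanish along a divisor $Y\times Z$, since we could divide every local section of $\cH$ by an equation of $Z$, against Nakayama's lemma. So its divisor of zeros is the sum of $\cD$ and of divisors $E\times\hA$. Therefore, for $x$ in a dense open set $Y^\circ$, the image of $\ev_x\colon\cH\to\cP_x$ is $\cP_x(-\cD_x)$ outside a subset of codimension two. This gives the divisor of $\rho$. By (1) that divisor is pulled back from $\hA_1\times\dots\times\hA_s$, so $\cP_y\otimes\cP_x^{-1}$ is trivial on $\hA_0$.
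\end{proof}

The second lemma is the heart of the argument.

\begin{lem}\label{lem:pencil}
Let $Y$ be smooth of maximal Albanese dimension, and let $G$ be a very general fibre of a surjective morphism $Y\to\mathbb P^1$. Suppose that $G$ has a component $S$ such that $a(S)\subset A$ has finite stabilizer. Then $N=K_Y+G$ satisfies $H^0(N+\alpha)\ne0$ for all $\alpha\in\hA$, and its projection $\pi_0$ is not zero.
\end{lem}

\begin{proof}
Let $b\colon Z\to a(S)\subset A$ be a resolution, and put $e=\dim Z=\dim S$. The sheaf $b_*\omega_Z$ is torsion-free of rank one on $a(S)$, hence indecomposable. As $a(S)$ has finite stabilizer, (F3) shows that it is $M$-regular. Let $\cQ$ be the torsion-free sheaf associated with it by (F2).

Choose a holomorphic $e$-form $\xi$ on $A$ with $b^*\xi\ne0$. The class of $\bar\xi$ is nonzero in $H^e(\cO_Z)$, which is the fibre of $\cQ$ at $0$. So $\cQ$ has positive rank $r$, and $h^0(K_Z+\alpha)=r$ for general $\alpha$. We pull twisted forms on $Z$ back to $S$, and extend them by zero on the other components of the smooth divisor $G$. By (F1) the residue map
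\begin{equation}\label{eq:res}
H^0(Y,N+\alpha)\longrightarrow H^0(G,K_G+\alpha)
\end{equation}
is surjective for general $\alpha$. The first assertion follows by semicontinuity.

Let $v\in H^1(\cO_A)$ be general, and put $\alpha_\epsilon=\exp(\epsilon v)$ for $\epsilon$ in a small disc. For $\epsilon\ne0$ the point $\alpha_\epsilon$ lies in any dense Zariski open set chosen in advance. We first construct a holomorphic family $s_\epsilon\in H^0(K_Z+\alpha_\epsilon)$ such that
\begin{equation}\label{eq:pair}
\int_Z s_0\wedge\bar\xi\ne0.
\end{equation}
In the presentation (F4), the class $\bar\xi$ defines a nonzero local section of $\cQ$. Since $\cQ$ is torsion-free, this section is nonzero at a general point; that is, $\bar\xi\notin v\cup H^{e-1}(\cO_Z)$. By Serre duality, $\bar\xi$ pairs nontrivially with
\[W=\ker\bigl(v\colon H^0(K_Z)\to H^1(K_Z)\bigr),\]
and $\dim W=r$. On the other hand, the sections of $K_Z$ that extend to holomorphic families over the disc form a space of dimension $r$. It lies in $W$, because cup product with $v$ is the first order obstruction. So it equals $W$, and the family exists.

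Now suppose that $\pi_0=0$. Let $t$ be an equation of the moving fixed part $\cD$, and let $m\ge0$ be its order along $Y\times\{0\}$. Its leading term is a nonzero homogeneous polynomial $t^{(m)}$ of degree $m$ on $H^1(\cO_A)$, with coefficients in $H^0(Y,N-M)$. These data depend on $N$ but not on the fibre $G$. So $t^{(m)}(v)$ does not vanish identically on any component of $G$. Over the disc we can write $t=\epsilon^mt_\epsilon$, with $t_0=t^{(m)}(v)$.

For $\epsilon\ne0$, the surjectivity of \eqref{eq:res} and the equality \eqref{eq:dec} give
\[s_\epsilon=(t_\epsilon u_\epsilon)|_G\qquad\text{with }u_\epsilon\in H^0(Y,M).\]
As $\epsilon\to0$, the sections $u_\epsilon|_G=s_\epsilon/t_\epsilon$ converge pointwise on a dense open subset of $G$. They lie in the fixed finite-dimensional space $H^0(Y,M)|_G$, so their limit is $u_0|_G$ for some $u_0\in H^0(Y,M)$. Thus $s_0$ is the residue of $t_0u_0\in H^0(K_Y+G)$, and is killed by $H^0(K_G)\to H^1(K_Y)$. This map is dual to the restriction $H^e(\cO_Y)\to H^e(\cO_G)$, whose image contains $\bar\xi$. Hence $\int_Ss_0\wedge\bar\xi=0$. Since $S\dashrightarrow Z$ is generically finite, this contradicts \eqref{eq:pair}.
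\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $K=K_X$ and let $a\colon X\to A$ be the Albanese map. Consider the closure in $X\times X$ of the locus $\varphi(x)=\varphi(y)$. We say that $x,y$ are \emph{twins} if $(x,y)$ is a general point of one of its components that dominates both factors and is not the diagonal. Twins exist because $\varphi$ is not birational, and each of the two points is general in $X$. We shall use the following observation.

\smallskip
\noindent$(*)$ \emph{Let $T\subseteq\hA$ be an abelian subvariety, and let $N$ be a line bundle such that $2K+P-N-\alpha$ is effective for all $\alpha\in T$. Then a pair of twins is not separated by $|N+\alpha|$ for general $\alpha\in T$.}
\smallskip

\noindent Indeed, for general $\alpha$ some section of $2K+P-N-\alpha$ vanishes at neither point, and multiplication by it embeds $H^0(N+\alpha)$ in $H^0(2K+P)$.

Let $B\subseteq A$ be the smallest closed subgroup containing $a(x)-a(y)$ for all twins $x,y$.

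\medskip
\noindent\emph{Claim 1: $\varphi$ is generically finite, and $A=B\times C$ with \textup{(a)} and \textup{(b)} satisfied.}
\smallskip

By (F1), $K+\alpha$ is effective for all $\alpha$. So $(*)$ and Lemma \ref{lem:fixed} apply to $N=K$. Let $\iota$ be the involution $\alpha\mapsto P-\alpha$ of $\hA$. For twins $x,y$, the product $\rho(\alpha)\rho(\iota\alpha)$ is the ratio of the evaluations at $y$ and $x$ on $H^0(2K+P)$, hence a nonzero constant. Therefore $\cD_x+\iota\cD_x=\cD_y+\iota\cD_y$ (compare \cite{BLNP,Z1}). Given $x$, this leaves finitely many possibilities for $\cD_y$. As $\cD_y-\cD_x$ has class $a(y)-a(x)$, it leaves finitely many for $y$. So $\varphi$ is generically finite onto its image $\Sigma$.

The $\cD^j$ are pulled back from different factors of $\hA$, so for every $j\ge1$
\begin{equation}\label{eq:sym}
\cD^j_x+\iota\cD^j_x=\cD^j_y+\iota\cD^j_y .
\end{equation}
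Let $\overline\cD{}^j\subset\Sigma\times\hA$ be the prime divisor which is the image of $\cD^j$. Let $J$ be the set of $j\ge1$ for which it is $\iota$-invariant.

If $j\ge1$ is not in $J$, the fibres of $\overline\cD{}^j$ and $\iota\overline\cD{}^j$ over a general point of $\Sigma$ have no common component. Then \eqref{eq:sym} gives $\cD^j_x=\cD^j_y$. Since $\cD^j_x$ has class $L^j+a_j(x)$, we get $a_j(x)=a_j(y)$. By Lemma \ref{lem:fixed} the same holds for $j=0$. Hence $B\subseteq A_J:=\prod_{j\in J}A_j$.

If $j\in J$, the pushforward of the cycle $\cD^j$ is $\iota$-invariant. So is its fibre $\sum_{x\in\varphi^{-1}(w)}\cD^j_x$ over a general $w\in\Sigma$. As $\iota$ acts by $-1$ on $\Pic^0(\hA)$, it follows that
\[2\sum_{x\in\varphi^{-1}(w)}a_j(x)=(\deg\varphi)(\iota^*L^j-L^j)\]
does not depend on $w$. Let $a_J=(a_j)_{j\in J}$. Modulo $B$ the map $a_J$ is constant on $\varphi^{-1}(w)$, so $2(\deg\varphi)\,a_J$ is constant modulo $B$. Since $a_J(X)$ generates $A_J$, we conclude that $B=A_J$. Take for $C$ the product of the other factors, and for the divisor in (b) the sum $\sum_{j\in J}\cD^j$.

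\medskip
\noindent\emph{Claim 2: $B\ne0$.}
\smallskip

By (F3) there are $\alpha_1,\dots,\alpha_l\in\hA$ such that the sections of the $K+\alpha_i$ generate $a_*\omega_X$. For each $i$ choose a nonzero $s_i\in H^0(K+P-\alpha_i)$ which is a limit of sections of $K+\alpha$ with $\alpha$ general. Then choose twins $x,y$. No $s_i$ vanishes at them, and $a$ is finite over a neighbourhood of $a(x)$.

Suppose $B=0$. Then $a(x)=a(y)$. Moreover $J$ is empty, because $\hA_j\ne0$ for $j\ge1$ by Lemma \ref{lem:fixed}(1). So $\cD_x=\cD_y$ and $\rho$ is constant. The fibres of any $\alpha\in\hA$ at $x$ and $y$ are canonically identified; identify the fibres of $K$ so that $\rho=1$. Then $s(x)=s(y)$ for all sections $s$ of a general $K+\alpha$. The same follows for their limits $s_i$ and, by the first step of Claim 1, for all sections of $2K+P$.

Applying this to $ss_i$, we get $s(x)=s(y)$ for every $s\in H^0(K+\alpha_i)$ and every $i$. This is impossible, because these sections generate $a_*\omega_X$, whose stalk at $a(x)$ surjects onto the sum of the fibres of $K$ at $x$ and $y$.

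\medskip
\noindent\emph{Claim 3: if $B=A$, then $\chi(\omega_X)=1$.}
\smallskip

In this case $\pi_0=0$, so by \eqref{eq:dec} there is a line bundle $M$ with $h^0(M)=\chi(\omega_X)$ such that $K-M+\alpha$ is effective for all $\alpha$. Suppose that $\chi(\omega_X)\ge2$, and resolve a pencil in $|M|$. After blowing up $X$ we have a surjective morphism $g\colon X\to\mathbb P^1$ such that
\begin{equation}\label{eq:eff}
K-g^*\cO(1)+\alpha\quad\text{is effective for all }\alpha\in\hA.
\end{equation}

Let $S$ be a component of a very general fibre of $g$, and let $A'$ be the identity component of the stabilizer of $a(S)$. As $A$ has countably many abelian subvarieties, $A'$ does not depend on $S$. In particular it stabilizes $a(X)$. Let $f\colon X\to Y$ be a smooth model of the Stein factorization of $X\to A/A'$. The general fibre of $f$ is generically finite onto a translate of $A'$. Hence $\Alb Y=A/A'$, and $Y$ has maximal Albanese dimension.

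The general fibres of $S\to a(S)/A'$ also have dimension $\dim A'$, so $g$ is constant on the general fibre of $f$. After further blow-ups we may write $g=g_Y\circ f$ for a morphism $g_Y\colon Y\to\mathbb P^1$. Since $a(S)/A'$ has finite stabilizer, Lemma \ref{lem:pencil} applies to $N=K_Y+g_Y^*\cO(1)$. It says that the factor $(\Alb Y)_0$ associated with $N$ is nonzero.

The divisor $K-f^*K_Y$ is effective, as one sees by wedging with a nonzero translation-invariant form of degree $\dim A'$ on $A$ that is a volume form on $A'$. By \eqref{eq:eff}, so is
\[2K+P-f^*N-\alpha=(K-f^*K_Y)+(K-g^*\cO(1)+P-\alpha)\]
for every $\alpha\in\Pic^0(Y)$. By $(*)$, for twins $x,y$ the general system $|N+\alpha|$ does not separate $f(x)$ and $f(y)$. By Lemma \ref{lem:fixed}(2), $a(x)-a(y)$ then lies in the kernel of the surjection $A\to(\Alb Y)_0$. This contradicts $B=A$, and the theorem is proved.
\end{proof}

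\section{Proof of Theorem B}

If $\chi(\omega_X)=1$ we take $F=X$. Otherwise Theorem \ref{thm:main}, with $P=0$, gives $A=B\times C$ with both factors nonzero.

\begin{proof}[Proof in case \textup{(i)}]
Let $t$ be an equation of the divisor in Theorem \ref{thm:main}(b), with restrictions $t_\beta\in H^0(D+\beta)$. Put $M=K-D$, and let $\cH'$ be the direct image on $\hC$ of $M\otimes\cP$. Every local section of $\cH=q_*(\omega_X\otimes\cP)$ is divisible by $t$, so multiplication by $t$ is an isomorphism
\[L^{-1}\boxtimes\cH'\cong\cH.\]
Since $X$ is primitive, outside a finite set $\cH$ is locally free with fibres $H^0(K+\alpha)$. No slice $\hB\times\{\gamma\}$ or $\{\beta\}\times\hC$ is contained in this set. It follows that $\cH'$ is locally free, that its fibre at every $\gamma$ injects into $H^0(M+\gamma)$, and that $t_\beta\ne0$ for every $\beta$. So $\cH$ is locally free, and its fibre at \emph{every} $\alpha$ injects into $H^0(K+\alpha)$.

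By (F3) and primitivity, $a_*\omega_X=\cE\oplus\mathcal T$, where $\cE$ is $M$-regular and $\mathcal T$ is a sum of torsion line bundles on $A$. Let $\cQ$ be associated with $\cE$ by (F2), so that $\cH=\cQ^\vee$. The injectivity just proved says that $\cQ\to\cQ^{\vee\vee}$ is surjective. As $\cQ$ is torsion-free, it is then locally free, and no twist $\cE\otimes\alpha$ has higher cohomology. Looking at $H^{\dim X}(K+\alpha)$, we deduce that $a$ is surjective and $\mathcal T=\cO_A$.

The Fourier--Mukai transform of $\cE$ is $L^{-1}\boxtimes\cH'$. The bundle $L$ is algebraically equivalent to an effective one, and it is nondegenerate because $\cE$ is not a torsion sheaf. So it is ample. By Mukai's inversion theorem \cite{Mu},
\[\cE=\cE_1\boxtimes\cE_2,\]
where $\cE_2$ is $M$-regular and $\cE_1$ is the simple vector bundle of rank $r=h^0(L)$ with fibres $H^0(L\otimes\cP_z)^*$, $z\in B$. Every twist $\cE_1\otimes\beta$ has a one-dimensional space of sections and no higher cohomology. In particular $\Hom(\cE_1,\cO_B)=0$.

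Let $F$ be a general fibre of $c$, with its map $b\colon F\to B$, and put $k=\operatorname{rank}\cE_2\ge1$. Then $b_*\omega_F=\cO_B\oplus\cE_1^{\oplus k}$. Hence $F$ is connected of dimension $\dim B$, and
\[\chi(\omega_F)=k,\qquad h^0(K_F)=k+1.\]
Applying (F2) to $\cE_2$, we see that for general $\beta$ the space $H^0(K_F+\beta)$ is spanned by restrictions of sections of $K+\beta+\gamma$ with $\gamma$ general. It therefore equals $t_\beta U$, where $U=H^0(F,M)$, and $\dim U=k$.

The section $t$ can be read as a map $\tau\colon b^*\cE_1\to\cO_F(D)$, which sends a generator of $H^0(\cE_1\otimes\beta)$ to $t_\beta$. Consider
\[\cE_1\otimes U\longrightarrow b_*\omega_F,\qquad w\otimes u\longmapsto\tau(w)u.\]
This map lands in $\cE_1^{\oplus k}$ and, $\cE_1$ being simple, is given by a constant matrix. The matrix is invertible because $t_\beta U=H^0(K_F+\beta)$. So each $\nu\in U^*$ gives a map $b_*\omega_F\to\cE_1$ sending $\tau(w)u$ to $\nu(u)w$. By duality for $b$, it has the form $s\mapsto\Tr(y_\nu s)$ for some $y_\nu\in H^0(F,b^*\cE_1)$, where $\Tr\colon b_*\omega_F\to\cO_B$ is the trace.

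Put $e_\nu=\tau(y_\nu)\in H^0(F,D)$. If $y_\nu=\sum f_iw_i$ in a local basis $w_1,\dots,w_r$ of $\cE_1$, then $\Tr(f_i\tau(w_l)u)=\delta_{il}\nu(u)$. Hence, for all $u\in U$,
\[\Tr(e_\nu u)=r\,\nu(u),\qquad\text{whereas}\qquad\Tr(t_0u)=0\]
because $\Hom(\cE_1,\cO_B)=0$. So $t_0$ and the $e_\nu$, for $\nu$ in a basis of $U^*$, are linearly independent, and $h^0(F,D)\ge k+1$. Since addition of divisors $|D|\times|M|\to|K_F|$ has finite fibres,
\[k+1=h^0(K_F)\ge h^0(F,D)+h^0(F,M)-1\ge2k.\]
Thus $\chi(\omega_F)=k=1$.
\end{proof}

\begin{proof}[Proof in cases \textup{(ii)} and \textup{(iii)}]
We first split $c_*\omega_X^{\otimes2}=\cG'\oplus\cG''$ with $H^0(\cG'')=0$.

In case (ii), $\sigma$ has finite order and we may assume that it is biregular. It acts by a scalar $\lambda$ on $H^0(2K)$, and $c\circ\sigma=c$ by Theorem \ref{thm:main}(a). Let $\cG'$ be the $\lambda$-eigensheaf and $\cG''$ the sum of the others.

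In case (iii), write $2K=\psi^*H$, where $\psi\colon X\to\Sigma$ is the morphism onto the normalization of the bicanonical image. The Stein factorization of $\psi$ is the canonical model, which has rational singularities, so $c$ descends to it. By Theorem \ref{thm:main}(a) and the normality of $\Sigma$, the map $c$ descends further to $\Sigma$. The trace makes $H$ a direct summand of $\psi_*\omega_X^{\otimes2}$, and all global sections lie in $H$. Let $\cG'$ and $\cG''$ be the direct images on $C$ of $H$ and of its complement.

The functions $h^0(\cG'\otimes\gamma)$ and $h^0(\cG''\otimes\gamma)$ on $\hC$ are upper semicontinuous, and their sum is constant by (F5). So the second is identically zero, and $\cG''=0$ by (F3). Consequently the complete bicanonical system of a general fibre of $c$ does not separate a general point $x$ from a twin $y$, where $y=\sigma x$ in case (ii).

Every connected component of this fibre carries a nonzero bicanonical form. So $x$ and $y$ lie on the same component $F$, whose bicanonical map is not birational and again satisfies (ii), respectively (iii). We have $0<\dim F<\dim X$. Also $\chi(\omega_F)>0$, by (F1) applied to $F\to A$.

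If $\chi(\omega_F)\ge2$, we repeat the construction on $F$. The fibration used at each step, namely the Stein factorization of $F\to(\Alb F)/B$ with $B$ generated by the differences of twins, is canonically attached to $F$. It is therefore defined on the generic fibre, and gives a fibration of a birational model of $X$. The dimension of the fibres drops at each step, so we reach $\chi(\omega_F)=1$.
\end{proof}

We close with two examples, which show that two conjectures in the introduction of \cite{BLNP} need to be amended.

\begin{exa}\label{ex:double}
Let $\Theta$ be a symmetric principal polarization on $B\ne0$ and $N$ an ample line bundle on $C\ne0$. Let $X$ be the double cover of $B\times C$ defined by $\Theta\boxtimes N$ and a smooth divisor in $|2\Theta\boxtimes2N|$. Then $a_*\omega_X=\cO\oplus(\Theta\boxtimes N)$. So $X$ is primitive, and $\chi(\omega_X)=h^0(N)$ is an arbitrary positive integer. All sections of $2\Theta$ are even, so $(-1_B,1_C)$ has two lifts to $X$. One of them acts by a scalar on
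\[H^0(2K_X)=H^0(2\Theta\boxtimes2N)\oplus H^0(\Theta\boxtimes N).\]
Hence $|2K_X|$ is not birational. When $\Alb X$ is a product, one can thus expect $\chi=1$ only for the fibres.
\end{exa}

\begin{exa}
Let $\Gamma$ be a curve of genus $2$ and $\Delta\to\Delta'$ a connected \'etale double cover of a curve of genus at least $3$. Let $X$ be the quotient of $\Gamma\times\Gamma\times\Delta$ by the involution that exchanges the first two factors and acts on $\Delta$ by the covering involution. The fibres of $X\to\Delta'$ are isomorphic to $\Gamma\times\Gamma$, so $|2K_X|$ is not birational.

However, $X$ is not fibred by \emph{primitive} varieties with non-birational bicanonical map. A primitive fibre dominating $\Delta'$ would be a curve of genus at least $3$, whose bicanonical map is birational. Since $\Gamma\times\Gamma$ is not primitive, the fibres would therefore be curves of genus $2$ covering $\Gamma\times\Gamma$, that is, the curves of one of its two rulings. This is impossible, because the monodromy exchanges the rulings.
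\end{exa}

\end{document}
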